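\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[center]{titlesec}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{$($\arabic{enumi}$)$}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\slope}{slope}
\DeclareMathOperator{\ord}{ord}

\title{The range of orbifold Chern slopes of canonical models\\ of surfaces with big cotangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that each rational number in $(1/5,3]$ is the orbifold Chern slope of the canonical model of infinitely many simply connected minimal surfaces of general type with big cotangent bundle and negative second Segre number. The interval is optimal: a minimal surface of general type with big cotangent bundle has its canonical orbifold slope in $(1/5,3]$ as soon as it is irregular or satisfies $K^2>32$. The slope three comes from an explicit tower of simply connected ball quotients with $A_4$ singularities.
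\end{abstract}

\section{Introduction}

All varieties are complex and projective. The second Segre number of a smooth minimal surface $Y$ of general type is
\[
 s_2(Y)=K_Y^2-c_2(Y).
\]
When it is positive, $\Omega_Y^1$ is big by a theorem of Bogomolov~\cite{Bo}. When it is negative, two sources of bigness are relevant here. The first is a large supply of $(-2)$-curves, as in the criteria of Roulleau--Rousseau~\cite{RR} and Asega--De Oliveira--Weiss~\cite{AOW}. The second is a fibration whose base is of general type. This goes back to Sakai~\cite{Sa}. Brotbek, De Oliveira and Rousseau~\cite{BDR} extended it to Campana's orbifold bases, and so found surfaces with big cotangent bundle on the Noether line $K^2=2\chi-6$.

Contracting some $(-2)$-curves of $Y$ gives a surface $Z$ with Du Val singularities, and hence an orbifold $\cZ$. Its \emph{orbifold Chern slope} is
\[
 \slope(\cZ)=\frac{c_1^2(\cZ)}{c_2(\cZ)},
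\]
and it lies in $(0,3]$ by Miyaoka's inequality~\cite{Mi}. Contracting all the $(-2)$-curves gives the canonical model. We denote its orbifold by $\cZ_{\rm can}$; its slope depends on $Y$ alone.

Roulleau and Rousseau~\cite[Section~5]{RR} noted that examples with $s_2(Y)<0$ and slope near three are rare. L\"u and Xu~\cite[Theorem~1.1]{LX} proved that every rational $r\in(1,3]$ is the slope of \emph{some} Du Val contraction of a surface with $s_2(Y)<0$ and $\Omega_Y^1$ big. Their proof gives canonical models for $r\in(99/43,3]$, and the surfaces it produces are fibered over curves of genus at least two. We determine the whole range, for canonical models, and fill it with simply connected surfaces.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item Let $r\in(1/5,3]$ be rational. There are simply connected minimal surfaces $Y$ of general type, with $K_Y^2$ arbitrarily large, such that
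\[
 s_2(Y)<0,\qquad \Omega_Y^1\text{ is big},\qquad \slope(\cZ_{\rm can})=r.
\]
For $r<2$ they can be chosen on the Noether line.
\item Conversely, let $Y$ be a minimal surface of general type with big cotangent bundle. If $K_Y^2>32$ or $q(Y)>0$, then $\slope(\cZ_{\rm can})\in(1/5,3]$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:exact}
Consider the minimal surfaces $Y$ of general type with $s_2(Y)<0$ and $\Omega_Y^1$ big.
\begin{enumerate}
\item The values of $\slope(\cZ_{\rm can})$ that occur with unbounded $K_Y^2$ form exactly the set $(1/5,3]\cap\QQ$. At most finitely many other values occur at all.
\item The values of $\slope(\cZ_{\rm can})$ for irregular $Y$ form exactly the set $(1/5,3]\cap\QQ$.
\item If arbitrary Du Val contractions are allowed, the slopes that occur with unbounded $K_Y^2$ form exactly the set $[1/5,3]\cap\QQ$.
\end{enumerate}
\end{corollary}

We do not know whether the finite exceptional set in (1) is empty. It can only come from regular surfaces with $K_Y^2\leq32$.

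A smooth surface with $c_1^2=3c_2>0$ is either $\PP^2$ or has infinite fundamental group, although the Chern slopes of simply connected surfaces are dense in $[2,3]$ by~\cite{RU}. For orbifold slopes, the endpoint is reached by the following surfaces.

\begin{theorem}\label{thm:ball}
Let $Z_0$ be the canonical model of the surface
\[
 (1-x^5)(1-y^5)(1-t^5)=1 .
\]
There is a tower $\cdots\to Z_2\to Z_1\to Z_0$ of cyclic covers of degree five with the following properties. Put $n=5^k$. Then $Z_k$ is a compact quotient of the complex two-ball, and its singularities are $50n+25$ points of type $A_4$. It is the canonical model of a simply connected minimal surface $Y_k$ with big cotangent bundle, and
\[
 K_{Y_k}^2=225n,\qquad c_2(\cZ_k)=75n,\qquad s_2(Y_k)=-90n-120.
\]
\end{theorem}

Other ball quotients with Du Val singularities appear in~\cite{Ke} and~\cite[Theorem~1.2]{LX}. Ours are commensurable with an example of Hirzebruch~\cite{Hi}; see Remark~\ref{rem:hirzebruch}.

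Here is the idea of the proofs. As in~\cite{So,LX}, we move the slope by base change of a fibration, but our base has to stay rational. We therefore use fibers that are multiple on the canonical model and not on its resolution. Branching over them preserves both the orbifold slope and simple connectedness. A quadratic twist then lowers the slope from three to any rational value above two, and leaves $s_2(Y)$ unchanged. Below two we use the genus-two Campana multiple fibers of~\cite{BDR}, and add the number of nodes needed to reach a given slope. For the converse, Noether's inequality only bounds $K_Y^2$ for each fixed slope below $1/5$. The uniform bound, which also covers the slope $1/5$, comes from an inequality for genus-two fibrations (Proposition~\ref{prop:genus-two}). It is related to the vanishing of symmetric differentials on generic Horikawa surfaces~\cite[Theorem~B]{BDR}, but it allows arbitrary Du Val singularities and is proved differently.

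Section~\ref{sec:pre} collects the criteria and the interpolation that we need. Theorem~\ref{thm:ball} is proved in Section~\ref{sec:ball}, and the existence part of Theorem~\ref{thm:main} in Section~\ref{sec:real}. Section~\ref{sec:opt} contains the converse and the proof of Corollary~\ref{cor:exact}.

\section{Preliminaries and bigness criteria}\label{sec:pre}

\subsection{Canonical surfaces and orbifold Chern numbers}
A \emph{canonical surface} is a normal surface $Z$ with at most Du Val singularities and ample $K_Z$. We write $Y$ for its minimal resolution and $\cZ$ for its orbifold, with the same decorations as $Z$. Thus $Y$ is minimal of general type, and $Z$ is its canonical model. If $z$ is a singular point with local group $G_z$ and $\mu_z$ exceptional curves, then by~\cite[Section~2]{RR}
\begin{equation}\label{eq:chern}
 c_1^2(\cZ)=K_Y^2,\qquad c_2(\cZ)=c_2(Y)-\delta(Z),\qquad
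 \delta(Z):=\sum_z\Bigl(\mu_z+1-\frac1{|G_z|}\Bigr).
\end{equation}
Points of types $A_1$, $A_4$, $E_7$ contribute $3/2$, $24/5$, $383/48$ to $\delta(Z)$. We put
\[
 s_2(\cZ)=c_1^2(\cZ)-c_2(\cZ)=s_2(Y)+\delta(Z).
\]

A finite surjective morphism $Z'\to Z$ of normal surfaces is \emph{quasi-\'etale} if it is \'etale outside a finite set. When $Z$ is canonical, such a map has the local form $\mathbb C^2/G'\to\mathbb C^2/G$ with $G'\subset G$. Hence $Z'$ is canonical, and both orbifold Chern numbers are multiplied by the degree.

Our main example is the following. Let $Z\to B$ be a fibration, and let $B'\to B$ be a finite cover. Suppose that each ramification index over a point of $B$ divides all the multiplicities in the fiber of $Z$ over that point. Then the normalization of $Z\times_BB'$ is quasi-\'etale over $Z$.

\subsection{Bigness criteria}

\begin{theorem}[{\cite[Theorem~1]{RR}}]\label{thm:RR}
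If $Z$ is a canonical surface and $s_2(Y)+s_2(\cZ)>0$, then $\Omega_Y^1$ is big.
\end{theorem}

For the single surface $Y_0$ we use the criterion of~\cite{AOW} instead, in the form recalled in~\cite[Section~2.4]{LX}. If a canonical surface $Z$ has $N>0$ singular points, all of type $A_4$, then
\begin{equation}\label{eq:AOW}
 s_2(Y)+\tfrac{19}{5}N>0\quad\Longrightarrow\quad\Omega_Y^1\text{ is big}.
\end{equation}
The next lemma is a case of~\cite[Proposition~A]{BDR}. We include the short proof.

\begin{lemma}\label{lem:big}
Let $f:Y\to B$ be a fibration of genus at least two on a smooth surface. Suppose that in the fibers over $p_1,\dots,p_c$ all components have multiplicity at least two, and that $2g(B)-2+c/2>0$. Then $\Omega_Y^1$ is big.
\end{lemma}
\begin{proof}
The divisor $A=2K_B+\sum p_i$ is ample. If $t$ is a local coordinate at $p_i$, then $f^*(dt^2/t)$ is holomorphic. So $f^*\cO_B(A)$ is a subsheaf of $S^2\Omega_Y^1$. On $\PP(\Omega_Y^1)$, with tautological class $\xi$, the class $2\xi-A$ is therefore effective. The restriction of $\Omega_Y^1$ to a general fiber has positive degree, so $\xi$ is relatively big over $B$ by Riemann--Roch. Thus $\xi+kA$ is big for large $k$, and so is $(2k+1)\xi=(\xi+kA)+k(2\xi-A)$.
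\end{proof}

\subsection{Simple connectedness}
We call a fiber \emph{primitive} if the multiplicities of its components have greatest common divisor one. The following fact is standard.

\begin{lemma}\label{lem:pi1}
Let $f:Y\to\PP^1$ be a fibration on a smooth surface. If all fibers are primitive and one fiber is simply connected, then $Y$ is simply connected.
\end{lemma}
\begin{proof}
Let $U\subset\PP^1$ be the set of regular values. Some smooth fiber $F$ lies in a neighborhood that retracts onto the simply connected fiber, so $\pi_1(F)$ has trivial image in $\pi_1(Y)$. The surjection $\pi_1(f^{-1}U)\to\pi_1(Y)$ therefore factors through $\pi_1(U)$, which is generated by loops $\gamma_p$ around the points $p\notin U$. A small loop around a component of multiplicity $m$ over $p$ is trivial in $Y$, and it maps to a conjugate of $\gamma_p^m$. By primitivity, each $\gamma_p$ has trivial image.
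\end{proof}

\subsection{Interpolation over a rational base}

\begin{proposition}\label{prop:twist}
Let $f:Z\to\PP^1$ be a fibration of genus $g$ on a canonical surface. Let $\iota$ be an involution of $Z$ over $\PP^1$ with exactly $\nu\geq1$ fixed points on a general fiber. Given integers $d,m\geq1$, put $w=2d-2+m$. Then there is a canonical surface $Z'$, fibered over $\PP^1$, with
\begin{gather*}
 K_{Z'}^2=dK_Z^2+4(g-1)w,\qquad c_2(\cZ')=d\,c_2(\cZ)+2(g-1)w,\\
 \delta(Z')=d\,\delta(Z)+3\nu m.
\end{gather*}
The singular fibers of $Y'\to\PP^1$ are $d$ copies of each singular fiber of $Y\to\PP^1$ and $2m$ further fibers, which are primitive.
\end{proposition}
\begin{proof}
Take a map $\PP^1\to\PP^1$ of degree $d$ branched only over regular values of $f$. Take a double cover $B$ of its source, branched at $2m$ general points, with covering involution $\sigma$. The composite $B\to\PP^1$ has degree $2d$ and total ramification $2w$, all of it over regular values.

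The surface $W=Z\times_{\PP^1}B$ has $2d$ copies of each singularity of $Z$ and no others. Its canonical class is the pullback of $K_Z$ plus $2w$ fibers, so it is ample. Counting self-intersections and Euler numbers gives
\[
 K_W^2=2dK_Z^2+8(g-1)w,\qquad c_2(\mathcal W)=2d\,c_2(\cZ)+4(g-1)w.
\]
The involution $\iota\times\sigma$ has exactly $2m\nu$ fixed points, all in the smooth locus of $W$. The quotient $Z'$ therefore has $d$ copies of each singularity of $Z$ and $2m\nu$ further points of type $A_1$. The map $W\to Z'$ is quasi-\'etale, so $K_{Z'}$ is ample and the formulas follow.

The surface $Z'$ is fibered over $B/\sigma=\PP^1$. Away from the $2m$ branch points, this fibration is isomorphic to $W\to B$ locally over the base. Over a branch point, the fiber of $Y'$ consists of a double curve and $\nu$ exceptional curves of multiplicity one.
\end{proof}

\section{The upper endpoint and simply connected ball quotients}\label{sec:ball}

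\subsection{The initial genus-sixteen fibration}
Consider the pencil of curves of bidegree $(5,5)$ on $\PP^1\times\PP^1$ given by
\[
 C_\lambda:\quad (1-x^5)(1-y^5)=\lambda .
\]
Its ten base points are $(\infty,\zeta)$ and $(\zeta,\infty)$ with $\zeta^5=1$, and $C_\lambda$ is smooth there for $\lambda\ne\infty$. The critical points of $(1-x^5)(1-y^5)$ in $\mathbb C^2$ are the origin and the points with $x^5=y^5=1$. So $C_\lambda$ is smooth of genus $16$, with three exceptions:
\begin{itemize}
\item $C_0$ is a union of ten lines with $25$ nodes;
\item $C_1$ has an ordinary quintuple point at the origin, and its normalization is the Fermat quintic $x^{-5}+y^{-5}=1$;
\item $C_\infty=5L_1+5L_2$, where $L_1=\{x=\infty\}$ and $L_2=\{y=\infty\}$.
\end{itemize}

Let $a\geq b\geq1$ be integers. Choose binary forms $P,Q,R$ of degrees $a$, $b$, $5(a-b)$ such that $PQR$ is squarefree. After multiplying $R$ by a general constant, $P^5-Q^5R$ is squarefree too. Put
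\[
 \psi=\frac{P^5}{P^5-Q^5R}:\PP^1\to\PP^1,\qquad\text{so that}\qquad \psi-1=\frac{Q^5R}{P^5-Q^5R}.
\]
Let $X\subset(\PP^1)^3$ be the hypersurface of tridegree $(5,5,5a)$ whose fiber over $t$ is $C_{\psi(t)}$. Let $Z(a,b)\to\PP^1$ be the blow-up of $X$ at the $b$ points $(0,0,t)$ with $Q(t)=0$. We call its fibers over the $5a$ poles of $\psi$ \emph{special}. The same word is used for their copies under a base change unramified there.

\begin{lemma}\label{lem:seed}
The surface $Z=Z(a,b)$ is canonical, and $Y$ is simply connected. The singularities of $Z$ are $75a$ points of type $A_4$, with ten on each special fiber. All fibers of $Y\to\PP^1$ are primitive, and the special ones are simply connected. Moreover,
\begin{gather*}
 K_Y^2=390a-45b-120,\qquad c_2(Y)=570a-75b-60,\\
 c_2(\cZ)=210a-75b-60.
\end{gather*}
\end{lemma}
\begin{proof}
The surface $X$ can be singular only at singular points of fibers. We go through them, writing $s$ for a suitable local coordinate on the base.

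Over a root of $P$, the local equation at each node of $C_0$ is $uv=s^5$. This gives $25$ points of type $A_4$. The fiber of $Y$ is reduced and has $125$ nodes.

Over a root of $R$, the equation near the origin is $x^5+y^5-x^5y^5=s$. So $X$ is smooth there, and the fiber is $C_1$.

Over a root of $Q$, the equation is $x^5+y^5-x^5y^5=s^5$. The blow-up resolves this point. The exceptional curve is a smooth plane quintic with self-intersection $-5$ and discrepancy $-3$. The new fiber is reduced, and consists of two Fermat quintics meeting in five nodes.

Over a pole of $\psi$, the homogeneous equation is
\[
 s(x_0^5-x_1^5)(y_0^5-y_1^5)=x_0^5y_0^5 .
\]
It is singular only at the ten base points, where it has the form $su=v^5$ and defines an $A_4$ point. On $Y$ the fiber consists of $5L_1+5L_2$ and ten chains of $(-2)$-curves with multiplicities $4,3,2,1$. Each chain is attached to $L_1$ or $L_2$ by its first curve. This is a primitive tree of $42$ smooth rational curves.

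Lemma~\ref{lem:pi1} now shows that $Y$ is simply connected. A smooth fiber has Euler number $-30$, and the singular fibers $F$ of $Y$ exceed this by the following amounts.
\begin{center}
\begin{tabular}{lcccc}\toprule
position & root of $P$ & root of $R$ & root of $Q$ & pole of $\psi$\\\midrule
number of fibers & $a$ & $5(a-b)$ & $b$ & $5a$\\
$\chi_{\rm top}(F)+30$ & $125$ & $16$ & $5$ & $73$\\\bottomrule
\end{tabular}
\end{center}
Hence $c_2(Y)=-60+125a+80(a-b)+5b+365a$. Since $\delta(Z)=360a$, formula~\eqref{eq:chern} gives $c_2(\cZ)$.

Let $H_1,H_2,F$ be the pullbacks of a point under the three projections, and let $E$ be the sum of the $b$ exceptional quintics. By adjunction,
\[
 K_Z\sim3H_1+3H_2+(5a-2)F-3E .
\]
Thus $K_Z^2=90a+60(5a-2)-45b$, which is the stated value and is positive.

It remains to check that $K_Z\cdot\Gamma>0$ for every irreducible curve $\Gamma$. Both components of a fiber over a root of $Q$ have canonical degree $15$. For any other vertical curve, $K_Z\cdot\Gamma=3(H_1+H_2)\cdot\Gamma>0$. If $\Gamma$ is horizontal, then $x$ and $y$ do not both vanish identically on it, because $x=y=0$ forces $\psi=1$. Suppose that $x$ does not. The divisor $\{x=0\}-E$ is effective and does not contain $\Gamma$, so $(H_1-E)\cdot\Gamma\geq0$. Hence $K_Z\cdot\Gamma\geq(5a-2)F\cdot\Gamma>0$. By Nakai's criterion, $K_Z$ is ample.
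\end{proof}

\subsection{Proof of Theorem~\ref{thm:ball}}
\begin{proof}
Take $a=b=1$ and $\psi=1/(1-t^5)$. Then $Z(1,1)$ is the surface $Z_0$ of the theorem. By Lemma~\ref{lem:seed} it has $75$ points of type $A_4$ and five special fibers, and
\[
 K_{Y_0}^2=225,\qquad c_2(Y_0)=435,\qquad c_2(\cZ_0)=75 .
\]
Given $Z_{k-1}\to\PP^1$, choose two special fibers. Let $Z_k$ be the normalized base change by the cyclic cover $\PP^1\to\PP^1$ of degree five branched at the two corresponding points. On $Z_{k-1}$ a special fiber is $5(L_1+L_2)$, so $Z_k\to Z_{k-1}$ is quasi-\'etale. Hence $Z_k$ is canonical, with $K_{Z_k}^2=225n$ and $c_2(\cZ_k)=75n$. By the equality case of the orbifold Miyaoka--Yau inequality~\cite{Ko}, a canonical surface of slope three is a quotient of the ball by a cocompact lattice.

The substitution $s=\tau^5$ in $su=v^5$ gives a germ whose normalization is smooth, with coordinates $\tau$ and $v/\tau$. So the two chosen fibers become reduced fibers in the smooth locus of $Z_k$. Every other fiber is repeated five times. The number $\ell_k$ of special fibers therefore satisfies $\ell_0=5$ and $\ell_k=5(\ell_{k-1}-2)$, whence
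\[
 \ell_k=\frac{5n+5}2\geq5 .
\]
In particular the construction can be continued. All fibers of $Y_k$ are primitive, so $Y_k$ is simply connected by Lemma~\ref{lem:pi1}.

The number of $A_4$ points is $25n+10\ell_k=50n+25$. Thus $\delta(Z_k)=240n+120$, and
\[
 s_2(Y_k)=-90n-120,\qquad s_2(Y_k)+s_2(\cZ_k)=60n-120 .
\]
For $k\geq1$, Theorem~\ref{thm:RR} shows that $\Omega^1_{Y_k}$ is big. For $k=0$ we apply~\eqref{eq:AOW}, as $-210+\frac{19}5\cdot75=75>0$.
\end{proof}

\begin{remark}\label{rem:hirzebruch}
The functions $x^5,y^5,t^5$ exhibit $Z_0$ as a $(\mathbb Z/5)^3$-cover of the quintic del Pezzo surface branched along its ten lines. So $Z_0$ is a quotient of Hirzebruch's smooth ball quotient~\cite{Hi}, which is the $(\mathbb Z/5)^5$-cover with the same branch locus. We do not use this description.
\end{remark}

\section{Realization of all rational slopes in $(1/5,3]$}\label{sec:real}

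\subsection{Slopes between two and three}

\begin{proposition}\label{prop:upper}
Theorem~\ref{thm:main}(1) holds for $2\leq r<3$.
\end{proposition}
\begin{proof}
For $r=2$, take $Z=Z(7j,2j)$ with $j\geq2$. Lemma~\ref{lem:seed} gives
\[
 K_Y^2=2640j-120=2c_2(\cZ),\qquad s_2(Y)=-1200j-60 .
\]
Hence $s_2(Y)+s_2(\cZ)=120(j-1)>0$, and Theorem~\ref{thm:RR} applies.

For $2<r<3$, write
\[
 \frac{5(3-r)}{2(r-2)}=\frac pd
\]
with positive integers $p,d$. Let $k\geq1$ be so large that $m=np-2d+2$ is positive, where $n=5^k$. The involution $(x,y)\mapsto(y,x)$ acts on $Z_0$ over $\PP^1$, and therefore on $Z_k$. Its fixed points on a general fiber $C_\lambda$ are the ten solutions of $(1-x^5)^2=\lambda$.

Apply Proposition~\ref{prop:twist} to $Z_k$, with $g=16$, $\nu=10$ and $w=np$. We obtain a canonical surface $Z'$ with
\[
 \slope(\cZ')=\frac{225nd+60np}{75nd+30np}=\frac{15+4p/d}{5+2p/d}=r .
\]
Since $\delta(Z')=d(240n+120)+30m$, we have
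\begin{align*}
 s_2(Y')&=-90nd-60d-60<0,\\
 s_2(Y')+s_2(\cZ')&=60d(n-1)+30np-60>0 .
\end{align*}
So $\Omega_{Y'}^1$ is big by Theorem~\ref{thm:RR}. All fibers of $Y'$ are primitive and some are special, so $Y'$ is simply connected by Lemma~\ref{lem:pi1}. Finally, $K_{Y'}^2\to\infty$ as $k\to\infty$.
\end{proof}

\subsection{Slopes between one fifth and two}

\begin{proposition}\label{prop:lower}
Theorem~\ref{thm:main}(1) holds for $1/5<r<2$.
\end{proposition}
\begin{proof}
Let $N\geq432$ and $m\geq0$ be integers such that $M=N+m+216$ is even. Choose general binary forms $P,Q,R,S$ in $t$ of degrees $N-432$, $N$, $216$, $m$. Then $PRS(Q^2-4R^4P^2)$ is squarefree. Let $Z$ be the double cover of $\PP^1_x\times\PP^1_t$ branched along the curve
\begin{equation}\label{eq:branch}
 RS\cdot\bigl(R^2P\,(x_0^6+x_1^6)+Q\,x_0^3x_1^3\bigr)=0
\end{equation}
of bidegree $(6,M)$. The projection to $\PP^1_t$ is a fibration of genus two.

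The sextic in parentheses has six distinct roots unless $RP(Q^2-4R^4P^2)$ vanishes. The curve that it defines is smooth over the roots of $P$ and of $Q\pm2R^2P$, because these roots are simple. Over a root of $S$, the curve~\eqref{eq:branch} has six nodes. Over a root of $R$, it is singular at $x=0$ and $x=\infty$, with local equation $s(s^2+u^3)=0$. So the singularities of $Z$ are $6m$ points of type $A_1$ and $432$ points of type $E_7$, and
\[
 \delta(Z)=9m+9\cdot383 .
\]
The degree $216$ was chosen to make this number divisible by nine.

The class $K_Z$ is the pullback of $\cO(1,M/2-2)$, so $Z$ is canonical. The double cover formulas~\cite[V.22]{BHPV} give $K_Y^2=2M-8$ and $\chi(\cO_Y)=M-1$. Thus $Y$ lies on the Noether line, and
\begin{equation}\label{eq:lower}
 c_2(Y)=5K_Y^2+36,\qquad c_2(\cZ)=5K_Y^2-9(m+379).
\end{equation}
In particular $s_2(Y)=-4K_Y^2-36<0$.

Over a root of $R$, the fiber of $Z$ is $2\Theta$, where $\Theta$ is a smooth rational curve through two $E_7$ points. As $\Theta$ is smooth, its strict transform meets each fundamental cycle once, hence at the end of the long arm. A fiber has degree zero on each exceptional curve, and this determines the multiplicities. Starting from $\Theta$ they are $3,4,5,6,4,2$, with a curve of multiplicity $3$ attached to the one of multiplicity $6$. So the fiber of $Y$ is a primitive tree of smooth rational curves, all of multiplicity at least two. This is the fiber used in~\cite{BDR}. There are $216$ of them, so $\Omega_Y^1$ is big by Lemma~\ref{lem:big}.

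The fibers over the roots of $S$ contain exceptional curves of multiplicity one, and the remaining fibers are reduced. Hence $Y$ is simply connected by Lemma~\ref{lem:pi1}.

Now write $r=p/d$ with positive integers $p,d$, so that $5p-d>0$ and $2d-p>0$. For large $j$ put
\[
 m=4j(5p-d)-379,\qquad N=2j(2d-p)+167 .
\]
Then $m\geq0$, $N\geq432$, and $M=18jp+4$ is even. We get $K_Y^2=36jp$, and~\eqref{eq:lower} gives $c_2(\cZ)=36jd$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(1)}
\begin{proof}
Proposition~\ref{prop:lower} covers $(1/5,2)$, Proposition~\ref{prop:upper} covers $[2,3)$, and Theorem~\ref{thm:ball} gives $r=3$.
\end{proof}

\begin{corollary}\label{cor:irregular}
Every rational $r\in(1/5,3]$ also equals $\slope(\cZ_{\rm can})$ for an irregular minimal surface of general type with negative second Segre number and big cotangent bundle.
\end{corollary}
\begin{proof}
In each of the above sequences of slope $r$, we have $s_2(Y)\to-\infty$. Choose a member with $s_2(Y)<-240$. If $r<2$, put $e=2$ and select six fibers over roots of $R$. If $r\geq2$, put $e=5$ and select five special fibers. In both cases the selected fibers contribute at most $240$ to $\delta(Z)$.

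Let $B\to\PP^1$ be a cyclic cover of degree $e$ branched exactly at the selected points. It has genus $2$ or $6$. The normalized base change $Z'$ is quasi-\'etale over $Z$, so it is canonical of slope $r$. The surface $Y'$ is irregular, and $\Omega_{Y'}^1$ is big by Lemma~\ref{lem:big}. Finally $\delta(Z')\geq e(\delta(Z)-240)$, so $s_2(Y')\leq e(s_2(Y)+240)<0$.
\end{proof}

\section{Optimality of the lower endpoint}\label{sec:opt}

\subsection{An inequality for genus-two fibrations}
Let $f:Z\to B$ be a fibration of genus two on a canonical surface, with general fiber $F$. The divisor $K_Z$ is ample and Cartier, and $K_Z\cdot F=2$. So every fiber is either reduced or twice an irreducible curve. Let $2\Theta_1,\dots,2\Theta_c$ be the fibers of the second kind, and put
\[
 \kappa=2g(B)-2+\frac c2\ \geq-2 .
\]

\begin{proposition}\label{prop:genus-two}\leavevmode
\begin{enumerate}
\item If $\kappa>0$, then $c_2(\cZ)<5K_Z^2$.
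\item If $\kappa\leq0$ and $h^0(Y,S^m\Omega_Y^1)\geq2$ for some $m$, then $c_2(\cZ)\leq4K_Z^2+28$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The curve $B$, with orbifold points of order two under the $\Theta_i$, is hyperbolic. So it has a finite cover $B'$ of genus at least two, with ramification index two at every point above these $c$ points and unramified elsewhere. The normalized base change $Z'$ is quasi-\'etale over $Z$ and has the same slope. The fibration $Y'\to B'$ is relatively minimal of genus two. The slope inequality $K^2_{Y'/B'}\geq2\chi_{Y'/B'}$ of~\cite{X1} reads
\[
 K_{Y'}^2\geq2\chi(\cO_{Y'})+6(g(B')-1).
\]
By Noether's formula, $5K_{Y'}^2>c_2(Y')\geq c_2(\cZ')$.

\smallskip
(2) We work on the orbifold $\cZ$, where local contributions to intersection numbers are divided by the order of the local group.

\emph{Step 1: the critical scheme.} In an orbifold chart with coordinates $x,y$, the map $f$ is given by $h$ or by $h^2$, with $h$ reduced. The forms $dh$ have isolated zeros and define an exact sequence
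\[
 0\longrightarrow\cO(N)\longrightarrow\Omega_{\cZ}^1\longrightarrow\cI\otimes\cO(L)\longrightarrow0 .
\]
Here $N=f^*K_B+\sum\Theta_i\equiv\kappa F$ and $L=K_{\cZ}-N$, and locally $\cI=(h_x,h_y)$. Since $\kappa\leq0$, the class $L$ is ample. If $e$ is the orbifold length of $\cO/\cI$, then
\begin{equation}\label{eq:Le}
 L^2=K_Z^2-4\kappa,\qquad e=c_2(\cZ)-N\cdot L=c_2(\cZ)-2\kappa .
\end{equation}
We shall prove that $e\leq4L^2$.

In each chart, blow up the zeros of $\cI$, then the zeros of its weak transform, and so on until the ideal becomes invertible. The process is equivariant, so it gives a smooth orbifold $\widetilde{\cZ}\to\cZ$ with $\cI\cO_{\widetilde{\cZ}}=\cO(-E)$. We keep the letters $L,N,F$ for the pullbacks. The ideal $\cI$ is locally a complete intersection, so its multiplicity equals its colength. Thus $E^2=-e$.

\emph{Step 2: $L-E$ is numerically effective, in the sense that it is numerically equivalent to an effective $\QQ$-divisor.} Symmetric differentials on $Y$ restrict to the smooth locus of $Z$, and extend to $\cZ$ by Hartogs' theorem. As $K_Z\cdot N\leq0$, we have $h^0(mN)\leq1$. So some $\omega\in H^0(\cZ,S^m\Omega^1_{\cZ})$ is not a section of $\cO(mN)$.

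Outside the zeros of $\cI$, the bundle $S^m\Omega^1_{\cZ}$ is filtered by the subbundles $\cO(jN)\otimes S^{m-j}\Omega_{\cZ}^1$, with graded pieces $\cO(jN+(m-j)L)$. Take the largest $j$ for which $\omega$ lies in the $j$-th subbundle, and put $k=m-j\geq1$. By Hartogs' theorem again, $\omega$ comes from a section of $\cO(jN)\otimes S^k\Omega_{\cZ}^1$ on all of $\cZ$. Its image in $\cI^k\otimes\cO(jN+kL)$ is nonzero. Hence $jN+k(L-E)$ is effective on $\widetilde{\cZ}$. Adding $-j\kappa F$ and dividing by $k$, we obtain an effective $\QQ$-divisor
\[
 D\equiv L-E .
\]

\emph{Step 3: $4L-E$ is nef.} It is nonnegative on the exceptional curves of $\widetilde{\cZ}\to\cZ$, since $\cO(-E)$ is relatively generated by sections.

Let $\Gamma$ be an irreducible horizontal curve on $\widetilde{\cZ}$. The local vector fields $\partial=h_y\partial_x-h_x\partial_y$ define a map $\cO(-L)\to T_{\cZ}$. The local flow of $\partial$ preserves the ideal $\cI$ of the zero scheme of $\partial$. By induction it fixes each of the finitely many centers blown up in Step~1, and lifts to the blow-up. So we get a holomorphic map $\cO(-L)\to T_{\widetilde{\cZ}}$, tangent to the fibers. Applying $\partial$ to local equations of $\Gamma$ gives a nonzero section of $\cO(L+\Gamma)|_\Gamma$, as in the tangency formula for foliations~\cite[Chapter~2]{Br}. Hence $\Gamma^2\geq-L\cdot\Gamma$. The coefficient $\alpha\geq0$ of $\Gamma$ in $D$ is at most $D\cdot F=2$. Therefore
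\[
 (4L-E)\cdot\Gamma=3L\cdot\Gamma+D\cdot\Gamma\geq3L\cdot\Gamma+\alpha\Gamma^2\geq L\cdot\Gamma\geq0 .
\]

Finally, let $\widetilde\Theta$ be the strict transform of a component $\Theta$ of a fiber of $f$. Let $\Theta^\nu$ be the orbifold normalization of $\Theta$. A point $p\in\Theta^\nu$ corresponds to a branch of $\{h=0\}$ in a chart. Let $n_p$ be the order of the stabilizer of this branch, and $m_p$ its multiplicity. Let $c_p$ be the conductor exponent of $\{h=0\}$ on this branch, that is, the pole order of the form $dx/h_y=-dy/h_x$ on its normalization. The reduced fiber is numerically $F$ or $F/2$, so adjunction gives
\[
 \sum_p\frac{c_p}{n_p}=K_Z\cdot\Theta-\deg K_{\Theta^\nu},\qquad
 \deg K_{\Theta^\nu}\geq-2+\sum_p\Bigl(1-\frac1{n_p}\Bigr).
\]
The smaller of the orders of $dx$ and $dy$ on the branch is $m_p-1$, so $\ord_p\cI=c_p+m_p-1$. Moreover $c_p$ is at least twice the delta invariant of the branch, so $c_p\geq2(m_p-1)$. It follows that
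\[
 E\cdot\widetilde\Theta=\sum_p\frac{\ord_p\cI}{n_p}\leq\frac32\bigl(K_Z\cdot\Theta-\deg K_{\Theta^\nu}\bigr).
\]
If $K_Z\cdot\Theta=2$, this is at most $6$. If $K_Z\cdot\Theta=1$ and some $n_p>1$, it is at most $15/4$. If $K_Z\cdot\Theta=1$ and all $n_p=1$, then $E\cdot\widetilde\Theta$ is an integer not exceeding $9/2$. In every case $E\cdot\widetilde\Theta\leq4K_Z\cdot\Theta=4L\cdot\widetilde\Theta$. This proves that $4L-E$ is nef.

By Steps~2 and~3,
\[
 0\leq(4L-E)\cdot D=4L^2-e .
\]
With~\eqref{eq:Le}, this gives $c_2(\cZ)\leq4K_Z^2-14\kappa\leq4K_Z^2+28$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main}(2) and Corollary~\ref{cor:exact}}
We need three classical facts about a minimal surface $Y$ of general type, with $\chi=\chi(\cO_Y)$.
\begin{itemize}
\item[(a)] If $q(Y)>0$ and $K_Y^2<\frac83\chi$, the Albanese map is a pencil of curves of genus two (\cite{Ho}; see also~\cite{MP}).
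\item[(b)] If $K_Y^2<3p_g-7$, the canonical map has degree two onto a birationally ruled surface~\cite{Be}.
\item[(c)] If $Y$ has a pencil of hyperelliptic curves, $\chi>11$ and $K_Y^2<\frac83(\chi-4)$, then $Y$ has a pencil of curves of genus two~\cite[Theorem~1]{X2}.
\end{itemize}

\begin{lemma}\label{lem:pencil}
If $32<K_Y^2\leq2\chi$, then the canonical model of $Y$ has a fibration of genus two.
\end{lemma}
\begin{proof}
We have $\chi\geq17$. If $q(Y)>0$, then (a) gives a pencil of genus two. If $q(Y)=0$, then $K_Y^2\leq2\chi<3\chi-10=3p_g-7$. By (b), $Y$ is birationally a double cover of a rational surface, so it has a hyperelliptic pencil. Since $2\chi<\frac83(\chi-4)$, fact (c) gives a pencil of genus two.

A general member $F$ of the pencil satisfies $K_Y\cdot F\leq2$. The Hodge index theorem gives $K_Y^2F^2\leq4$, so $F^2=0$ and the pencil has no base points. If $\Gamma$ were a horizontal $(-2)$-curve, we would have $(2F+\Gamma)^2\geq2$ and $K_Y\cdot(2F+\Gamma)=4$, and hence $K_Y^2\leq8$. So all $(-2)$-curves are vertical, and the fibration descends to the canonical model.
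\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $Z$ be the canonical model of $Y$. The upper bound is Miyaoka's inequality~\cite{Mi}. Suppose that $K_Y^2>32$ and $c_2(\cZ)\geq5K_Y^2$. Then $c_2(Y)\geq5K_Y^2$, which means that $K_Y^2\leq2\chi$. By Lemma~\ref{lem:pencil}, Proposition~\ref{prop:genus-two} applies to $Z$. Its first part excludes $\kappa>0$. Since $\Omega_Y^1$ is big, its second part gives $5K_Y^2\leq4K_Y^2+28$, a contradiction.

If $q(Y)>0$, then $Y$ has connected \'etale covers of arbitrarily large degree. They have big cotangent bundle. Each configuration of $(-2)$-curves is simply connected and lifts to disjoint copies of itself, so the covers have the same canonical orbifold slope as $Y$. The first case applies to them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
For every Du Val contraction $Z$ of $Y$, the inequalities of Miyaoka and Noether give
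\begin{equation}\label{eq:noether}
 0<c_2(\cZ)=c_2(Y)-\delta(Z)\leq c_2(Y)\leq5K_Y^2+36 .
\end{equation}
When $K_Y^2\leq32$, this leaves finitely many possibilities for $c_2(Y)$ and for the singularities of $Z$, and hence for the slope. So (1) follows from Theorem~\ref{thm:main}. Part (2) follows from Theorem~\ref{thm:main}(2) and Corollary~\ref{cor:irregular}.

For (3), a slope $r<1/5$ forces $K_Y^2\leq36r/(1-5r)$ by~\eqref{eq:noether}. It remains to realize $r=1/5$. Take a canonical surface from the proof of Proposition~\ref{prop:lower} with $m\geq4$, and resolve all its singularities except $24$ points of type $A_1$. The result is a Du Val contraction of $Y$ with $\delta=36$. By~\eqref{eq:lower}, its slope is $1/5$.
\end{proof}

\end{document}
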